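\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\le_{\mathrm{lr}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Sharp Concentration and Entropy Inequalities\\ for Sums of Variables with Bounded Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest point probability of a sum of $n$ independent random variables whose atoms are at most $\alpha$ is determined for every $n$ and every $\alpha$. This settles the case of odd $n$, which had remained open. The smallest R\'enyi entropy of the sum is also determined, for every order. The extremal summands are, up to signs, as nearly uniform on an interval of integers as the constraint allows. For unequal bounds, a conjecture of Ju\v{s}kevi\v{c}ius is proved when the bounds take at most two values, and when there are at most four summands. The proofs combine a decomposition into odd and even level sets with a new decomposition of weighted products of chains.
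\end{abstract}

\section{Introduction}

Let $G$ be a torsion-free abelian group, for instance $\Z$ or $\mathbb{R}^d$. All random variables below are discrete. For a random variable $X$ in $G$, we denote its largest atom by
\[
Q(X)=\max_{x\in G}\PP(X=x).
\]
Suppose that $X_1,\dots,X_n$ are independent, that $Q(X_i)\le\alpha_i$ for given $\alpha_i\in(0,1]$, and that $S=X_1+\cdots+X_n$. Conditioning on all summands but one gives $Q(S)\le\min_i\alpha_i$. Our concern is the \emph{exact} answer to the question of how concentrated $S$ can be.

There is a natural candidate for the worst summand. Write $1/\alpha=k+t$ with $k$ an integer and $0\le t<1$, and let $Y_\alpha$ have the law
\begin{equation}\label{eq:Y}
\PP(Y_\alpha=j)=\alpha\quad(0\le j\le k-1),\qquad \PP(Y_\alpha=k)=\alpha t .
\end{equation}
Throughout, $Y_1,\dots,Y_n$ are independent and $Y_i$ is distributed as $Y_{\alpha_i}$. The following conjecture is recorded in \cite{Kur26}.

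\begin{conj}[Ju\v{s}kevi\v{c}ius]\label{conj}
There are signs $\eps_1,\dots,\eps_n$ such that
\[
Q(X_1+\cdots+X_n)\le Q(\eps_1Y_1+\cdots+\eps_nY_n).
\]
\end{conj}

\par\vspace{.1in}
\noindent{\bf Motivations.}
The first motivation is the classical case $\alpha_1=\cdots=\alpha_n=\alpha$, which contains the Littlewood-Offord bound of Erd\H{o}s \cite{Erd45} as the case $\alpha=1/2$. When $1/\alpha$ is an integer, the problem was solved by Rogozin \cite{Rog87}; see also Leader and Radcliffe \cite{LR94}. Ushakov \cite{Ush86} obtained asymptotically sharp bounds for $\alpha\ge1/2$. Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK21} solved the problem for every $\alpha$ when $n$ is \emph{even}, with alternating signs. Their argument splits the sum into two equal halves, and for odd $n$ it gives only the bound for $n-1$ summands. The odd case is different in nature: already for Bernoulli summands, the best signs can be far from balanced \cite{JK21,Sin22}. We solve the problem for all $n$ and all $\alpha$.

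The second motivation is Conjecture~\ref{conj} for unequal bounds. As observed in \cite{Kur26}, results of Lev \cite{Lev98} and of Madiman, Wang and Woo \cite{MWW19} imply it when every $1/\alpha_i$ lies in $[1,2]\cup\Z$. Kurauskas \cite{Kur26} proved it in general up to a factor $1+\delta$, provided that the variance of $\sum Y_i$ exceeds a large constant depending on $\delta$. (The analogous problem for intervals in place of points has different extremizers, and was solved in \cite{Jus22}.) We prove the exact inequality, with no condition on the variance, when the $\alpha_i$ with $1/\alpha_i\notin[1,2]\cup\Z$ take at most two values, or are at most four in number. We do not prove the conjecture for arbitrary bounds.

The third motivation comes from information theory. The condition $Q(X_i)\le\alpha_i$ is a lower bound on the min-entropy of $X_i$, and one may ask for the least possible Shannon or R\'enyi entropy of $S$. We answer this for equal bounds and for every order. To our knowledge, the answer for Shannon entropy is new even when $n$ is even.

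\par\vspace{.1in}
\noindent{\bf Our approach.}
We start from an idea of Madiman, Wang and Woo \cite{MWW21}. They split a probability mass function into a part whose level sets have odd size and a part whose level sets have even size. They expand the convolution accordingly, rearrange every term into centered intervals, and add up the resulting majorizations. Each even interval has to lean to the left or to the right, and in their bound it may lean differently in different terms. For this reason the bound is in general not the law of a sum of admissible summands, and it is not sharp for our problem.

We keep the two parts together. By convexity, as in \cite{MMX17,JK21}, each summand may be assumed to have $k$ heavy atoms and one light atom. Its two parts then have sizes $k$ and $k+1$, and sliding one against the other by a unit turns $Y_\alpha$ into a translate of $-Y_\alpha$. If every light atom is at an end of its support, the ordered weights are log-concave, and the Sperner theory of Harper \cite{Har74} and of Hsieh and Kleitman \cite{HK73} applies, as in \cite{MWW19}. The difficulty is a light atom in the interior.

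We regard such a summand as a law that follows $Y_\alpha$ below the light atom and the reflection of $Y_\alpha$ above it. We then decompose the product of the supports into chains along which the signs change in this way, one at a time. Two chains are combined by a quantile coupling. In the absence of sign changes, this is the coupling behind Efron's monotonicity theorem \cite{Efr65} and the product theorem of \cite{Har74,HK73}. The new points are that sign changes can be coupled in the same way, and that two simultaneous changes can be pulled apart.

\par\vspace{.1in}
\noindent{\bf Organization of this note.}
Section~\ref{sec:prelim} sets up the orderings and the chains that we use. The results are stated in Section~\ref{sec:main} and applied in Section~\ref{sec:app}. Sections~\ref{sec:dec}, \ref{sec:maj} and~\ref{sec:Q} prove the three theorems in turn.

\section{Preliminaries}\label{sec:prelim}

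\subsection{Basic notions for sequences}

A \emph{sequence} is a nonzero, finitely supported function $\Z\to\mathbb{R}_+$. We write $\star$ for convolution, $f(m+\cdot)$ for the shift $d\mapsto f(m+d)$, and $\delta_j$ for the indicator of $\{j\}$. A sequence $s$ is \emph{log-concave} if its support is an interval and $s(d)^2\ge s(d-1)s(d+1)$ for all $d$. In that case
\begin{equation}\label{eq:lc}
s(d)s(e)\le s(d')s(e')\quad\text{whenever } d+e=d'+e' \text{ and } d',e'\in[d,e].
\end{equation}

\begin{defn}
We write $f\lr g$ if $f(d)g(e)\ge f(e)g(d)$ for all $d<e$.
\end{defn}

The next lemma is standard; see \cite{Kar68,KG71}.

\begin{lem}\label{lem:lr}
Let $s$ be log-concave. Then $s(1+\cdot)\lr s$. If $f$ is log-concave, so is $f\star s$. If $f\lr g$, then $f\star s\lr g\star s$.
\end{lem}

Let $h_k$ be the indicator of $\{0,\dots,k-1\}$. For $1/\alpha=k+t$ with $0<t<1$, put
\begin{equation}\label{eq:q}
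\begin{aligned}
q^+&=(1,\dots,1,t)=(1-t)\,h_k+t\,h_{k+1},\\
q^-&=(t,1,\dots,1)=(1-t)\,h_k(\cdot-1)+t\,h_{k+1}.
\end{aligned}
\end{equation}
Both are log-concave with support $\{0,\dots,k\}$. The laws of $Y_\alpha$ and $k-Y_\alpha$ are $\alpha q^+$ and $\alpha q^-$. The two terms on the right of \eqref{eq:q} are the odd and even parts of \cite{MWW21}, in one order or the other. Directly from the definition,
\begin{equation}\label{eq:interlace}
q^-(1+\cdot)\lr h_k\lr q^+,\qquad h_{k+1}(1+\cdot)\lr h_k\lr h_{k+1}.
\end{equation}

\subsection{Majorization and entropies}

For a summable non-negative function $f$, let $f^{\downarrow}$ list its values in decreasing order. We write $f\prec g$ if $f$ and $g$ have the same sum and $\sum_{j\le r}f^\downarrow(j)\le\sum_{j\le r}g^\downarrow(j)$ for all $r$. The sum of the $r$ largest values is a convex functional. Hence, as in \cite{MWW21}, for finitely many $\lambda_j\ge0$,
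\begin{equation}\label{eq:mix}
f_j\prec g_j\ \text{ for all } j\quad\Longrightarrow\quad \sum_j\lambda_jf_j\prec\sum_j\lambda_jg_j^\downarrow .
\end{equation}

The R\'enyi entropy of order $\beta$ of a probability mass function $f$, or of a variable with that law, is
\[
H_\beta(f)=\frac1{1-\beta}\log\sum_xf(x)^\beta .
\]
It is extended to $\beta=0,1,\infty$ as the logarithm of the support size, the Shannon entropy, and $-\log\max f$.

\begin{lem}\label{lem:ent}
Let $g$ be a convex combination of finitely supported probability mass functions $g_1,\dots,g_r$. If $f\prec g$, then $H_\beta(f)\ge\min_jH_\beta(g_j)$ for all $\beta\in[0,\infty]$.
\end{lem}
\begin{proof}
If $f$ has infinite support, merge all but finitely many of its atoms into one very small atom. This preserves $f\prec g$ and does not increase $H_\beta(f)$. For finite supports, $H_\beta(f)\ge H_\beta(g)$ by Schur concavity \cite[Chapter 3]{MOA11}. Finally, $H_\beta(g)\ge\min_jH_\beta(g_j)$, since $x^\beta$ is convex for $\beta>1$, while $x^\beta$ for $\beta<1$ and $-x\log x$ are concave. The orders $0$ and $\infty$ are immediate.
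\end{proof}

\subsection{Weighted chains and schedules}

\begin{defn}
Let $1/\alpha=k+t$ as in \eqref{eq:Y}. A \emph{chain with bound $\alpha$} is an interval $\{0,1,\dots\}$ of integers with a weight $p$. It has $k$ points of weight $1$ and, if $t>0$, one further point of weight $t$. The chain is \emph{dented} if it has a point of weight $t$ which is neither its first nor its last point.
\end{defn}

If the chain is not dented, then $p$ is log-concave, and $\alpha p$ is a translate of the law of $Y_\alpha$ or of $-Y_\alpha$.

Consider a finite family of such chains, with weights $p_i$. Let $P$ be their product with the coordinatewise order. An element $x\in P$ has rank $|x|=\sum x_i$ and weight $p(x)=\prod p_i(x_i)$. Let $N$ be the largest rank. A \emph{sign vector} $\eps$ assigns a sign to every dented chain of the family. We define $r_\eps$ to be the convolution of the sequences $q_i^{\eps_i}$ over the dented chains and the sequences $p_i$ over the other chains. It is log-concave with support $\{0,\dots,N\}$. We also put $C_\eps(m)=\sum_{j\le m}r_\eps(j)$.

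Suppose that $\eps'$ is obtained from $\eps$ by changing the $i$-th sign from $+$ to $-$. Let $s$ be the convolution of the factors of $r_\eps$ other than the $i$-th, and set
\begin{equation}\label{eq:AB}
A=(1-t_i)\,h_{k_i}\star s,\qquad B=t_i\,h_{k_i+1}\star s .
\end{equation}
The supports of $A$ and $B$ are $\{0,\dots,N-1\}$ and $\{0,\dots,N\}$. By \eqref{eq:q},
\begin{equation}\label{eq:switch}
r_\eps=B+A,\qquad r_{\eps'}=B+A(\cdot-1),\qquad C_\eps-C_{\eps'}=A .
\end{equation}

\begin{defn}
A \emph{schedule} is a list of sign vectors $\eps^0,\dots,\eps^{N+1}$ in which signs change only from $+$ to $-$. A sign which differs between $\eps^m$ and $\eps^{m+1}$ is said to \emph{switch at position $m$}. The \emph{weights} of the schedule are
\[
w(m)=C_{\eps^{m+1}}(m)-C_{\eps^m}(m-1),\qquad 0\le m\le N .
\]
The schedule is \emph{separated} if it has at most one switch at each position, and none at positions $0$ and $N$.
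\end{defn}

By \eqref{eq:switch}, a switch can only decrease $C_\eps$. So every schedule satisfies
\begin{equation}\label{eq:cap}
w(m)\le r_{\eps^m}(m).
\end{equation}
Equality holds if there is no switch at $m$. If there is exactly one, then $w(m)=B(m)$. With two switches at $m$, the weight may be negative.

\begin{defn}
A \emph{representation} of the family is a random pair, consisting of a maximal chain $\gamma_0<\cdots<\gamma_N$ of $P$ and a schedule with weights $w$, such that
\begin{equation}\label{eq:rep}
p(x)=\EE\big[w(|x|)\,\mathbf 1\{\gamma_{|x|}=x\}\big]\qquad\text{for all }x\in P .
\end{equation}
It is \emph{separated} if the schedule is always separated.
\end{defn}

A single chain has a separated representation with no randomness. If it is not dented, there are no signs and $w=p$. If it is dented at position $a$, let its sign switch at $a$. Then $w(a)=t$ and all the other weights are $1$. The empty family, for which $P$ is a point and $r_\eps=\delta_0$, also has such a representation.

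\section{Main Results}\label{sec:main}

\begin{defn}
A bound $\alpha$ is \emph{irregular} if $\alpha<1/2$ and $1/\alpha$ is not an integer. A list of bounds is \emph{coherent} if all its entries are equal, or if it has at most two entries.
\end{defn}

Only a chain with an irregular bound can be dented. A sublist of a coherent list is coherent. The following decomposition underlies everything else.

\begin{thm}\label{thm:dec}
If the bounds of the dented chains in a family form a coherent list, then the family has a separated representation.
\end{thm}
\begin{proof}
See Section~\ref{sec:dec}.
\end{proof}

In the next two theorems, $X_1,\dots,X_n$ are independent random variables in a torsion-free abelian group with $Q(X_i)\le\alpha_i$, and $S$ is their sum. For $\eps\in\{+,-\}^n$, we denote the law of $\sum\eps_iY_i$ by $g_\eps$.

\begin{thm}\label{thm:main}
Suppose that the irregular bounds among $\alpha_1,\dots,\alpha_n$ form a coherent list. Then there is a probability vector $(\lambda_\eps)$ such that the law $f$ of $S$ satisfies
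\begin{equation}\label{eq:main}
f\prec\sum_{\eps\in\{+,-\}^n}\lambda_\eps\,g_\eps^\downarrow .
\end{equation}
Consequently, for every $\beta\in[0,\infty]$,
\[
H_\beta(X_1+\cdots+X_n)\ge\min_{\eps}H_\beta(\eps_1Y_1+\cdots+\eps_nY_n).
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:maj}.
\end{proof}

The variables $\eps_iY_i$ satisfy the hypotheses themselves, and $\Z$ embeds in every nontrivial torsion-free group. So the entropy bound is attained. We remark that no single choice of signs works in \eqref{eq:main} for all summands. For $n=2$ and $\alpha_1=\alpha_2\in(1/2,1)$, opposite signs give the larger maximal atom, while equal signs give the larger sum of two atoms.

For the largest atom, a weaker hypothesis is enough.

\begin{thm}\label{thm:Q}
Suppose that the irregular bounds among $\alpha_1,\dots,\alpha_n$ can be divided into two coherent lists. Then
\[
Q(X_1+\cdots+X_n)\le\max_\eps Q(\eps_1Y_1+\cdots+\eps_nY_n).
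\]
\end{thm}
\begin{proof}
See Section~\ref{sec:Q}.
\end{proof}

The special cases announced in the introduction follow at once.

\begin{cor}
Conjecture~\ref{conj} holds whenever the irregular bounds take at most two distinct values, and whenever there are at most four irregular bounds. In particular, it holds for equal bounds and all $n$, and for arbitrary bounds and $n\le4$.
\end{cor}

\section{Applications}\label{sec:app}

\subsection{An odd number of summands}

For equal bounds, only the number of positive signs matters. The extremal value is therefore a coefficient of one of $n+1$ explicit polynomials.

\begin{cor}\label{cor:equal}
Let $1/\alpha=k+t$ as in \eqref{eq:Y}, and let $n\ge1$. The largest possible value of $Q(X_1+\cdots+X_n)$, over independent variables with $Q(X_i)\le\alpha$, is $\alpha^n$ times the largest coefficient of the polynomials
\[
(1+z+\cdots+z^{k-1}+tz^k)^{j}\,(t+z+\cdots+z^k)^{n-j},\qquad 0\le j\le n .
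\]
\end{cor}

For even $n$, the choice $j=n/2$ is optimal by \cite{JK21}. For odd $n$, the best $j$ depends on $\alpha$. Take $n=3$ and $1/3<\alpha<1/2$, so that $k=2$. Expanding the polynomials gives the sharp inequality
\[
Q(X_1+X_2+X_3)\le\alpha^3\max\{3+3t,\;3+2t+2t^2\}.
\]
Equal signs are optimal for $\alpha\ge2/5$, and mixed signs for $\alpha\le 2/5$. At $\alpha=2/5$ the exact value is $36/125$. The bound from \cite{JK21} is $45/125$, and the rearrangement bound of \cite{MWW21} is $37/125$.

\subsection{Littlewood-Offord problem for arbitrary distributions}

Multiplication by a nonzero coefficient does not change the largest atom. This gives a Littlewood-Offord inequality which depends on the common law only through $Q$.

\begin{cor}
Let $X_1,\dots,X_n$ be i.i.d.\ random vectors in $\mathbb{R}^d$, and let $\alpha_i=Q(X_1)$ for all $i$. For all nonzero real numbers $a_1,\dots,a_n$ and all $\beta\in[0,\infty]$,
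\[
H_\beta(a_1X_1+\cdots+a_nX_n)\ge\min_\eps H_\beta(\eps_1Y_1+\cdots+\eps_nY_n).
\]
\end{cor}

Points can also be replaced by finite sets.

\begin{cor}
Under the hypothesis of Theorem~\ref{thm:Q}, every set $E\subset G$ with $r$ elements satisfies
\[
\PP(S\in E)\le\max_{\eps}\max_{m\in\Z}\PP\Big(m<\sum_i\eps_iY_i\le m+r\Big).
\]
\end{cor}
\begin{proof}
Add an independent summand $U$ which is uniform on $-E$. Its bound $1/r$ is not irregular, and $\PP(S\in E)=r\,\PP(S+U=0)$. Now apply Theorem~\ref{thm:Q}.
\end{proof}

\subsection{A weighted Sperner theorem}

When a chain is dented, the heaviest antichain of the product need not be a level. For example, in the product of the chains with weights $(1,t,1)$ and $(1,1)$, every level has weight at most $1+t$. But the antichain $\{(0,1),(2,0)\}$ has weight $2$. The proof of Theorem~\ref{thm:Q} shows that the levels give a valid bound once the light points have been moved to suitable ends.

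\begin{cor}\label{cor:sperner}
Suppose that the bounds of the dented chains in a family can be divided into two coherent lists. Then every antichain $F\subset P$ satisfies
\[
\sum_{x\in F}p(x)\le\max_\eps\max_m r_\eps(m).
\]
\end{cor}
\begin{proof}
See Section~\ref{sec:Q}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dec}}\label{sec:dec}

The proof has four steps. We first encode a separated schedule as an ordered list of events. We then shuffle two such lists at random, in a way that reproduces the product of their weights. Next, we show that double switches can be removed if a counting inequality holds. Lastly, we verify that inequality for coherent lists and add the chains one at a time.

\subsection{Events and their profiles}

Fix a separated schedule. Its \emph{events} are the steps into the positions $0,1,\dots,N+1$, together with its switches. They are ordered in the natural way: a switch at $m$ comes after the step into $m$ and before the step into $m+1$. To each event we attach a sequence, called its \emph{profile}.
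\begin{itemize}
\item The step into $m$ has profile $r_{\eps^m}(m+\cdot)$.
\item A switch at $m$ has profile $A(m+\cdot)$, with $A$ as in \eqref{eq:AB}.
\end{itemize}

\begin{lem}\label{lem:prof}
If $f_1$ and $f_2$ are the profiles of two consecutive events, then $f_2\lr f_1$. Every profile $f$ except the first has $f(-1)>0$, and every profile except the last has $f(0)>0$. The first profile vanishes on $d\le-1$, and the last vanishes on $d\ge0$.
\end{lem}
\begin{proof}
For two consecutive steps, the first assertion is the log-concavity of $r_{\eps^m}$. For a switch and its two neighbors, convolve the first pair of relations in \eqref{eq:interlace} with $s$ and use Lemma~\ref{lem:lr}. The other assertions follow from the supports of $r_\eps$ and $A$, because switches occur only at positions $1,\dots,N-1$.
\end{proof}

\subsection{Shuffling two schedules}

Now fix separated schedules for two disjoint families. We mark the objects of the second with a prime. For sequences $f$ and $f'$, put
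\[
L(f,f')=\sum_{d\le-1}f(d)f'(-1-d),\qquad R(f,f')=\sum_{d\ge0}f(d)f'(-1-d).
\]
For an event $e$ of the first schedule and an event $e'$ of the second, with profiles $f$ and $f'$, define
\[
\theta(e,e')=\frac{L(f,f')}{L(f,f')+R(f,f')} .
\]
We have $L\ge f(-1)f'(0)$ and $R\ge f(0)f'(-1)$. So by Lemma~\ref{lem:prof}, the denominator vanishes only when both events are first or both are last. In these two cases we put $\theta=1/2$. In all cases,
\begin{equation}\label{eq:R}
R=(1-\theta)(L+R).
\end{equation}
Apart from the two exceptional cases, $\theta=0$ if $e$ is first or $e'$ is last, and $\theta=1$ if $e$ is last or $e'$ is first.

If $f_2\lr f_1$, then $L(f_2,f')R(f_1,f')\ge R(f_2,f')L(f_1,f')$, by termwise comparison. Together with Lemma~\ref{lem:prof} and the boundary values, this shows that $\theta(e,e')$ is nondecreasing in $e$. Exchanging the two schedules replaces $\theta$ by $1-\theta$. Hence $\theta(e,e')$ is nonincreasing in $e'$.

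Let $\xi$ be uniform on $(0,1)$, and declare that
\[
e' \text{ occurs before } e\quad\Longleftrightarrow\quad \xi<\theta(e,e').
\]
By the monotonicity of $\theta$, this merges the two lists of events into one list. The merged list begins with the two first steps and ends with the two last steps. In between, the steps trace a monotone lattice path from $(0,0)$ to $(N,N')$. The path enters $(0,0)$ by the later of the two first steps, and leaves $(N,N')$ by the earlier of the two last steps.

We label each of these steps by the signs of both families at the moment when it occurs. The labels form a schedule for the union of the families, in which the point $(m,m')$ of the path has position $m+m'$. This schedule has no switch at its first or last position. At any other position it has at most one switch from each family. Let $W(m,m')$ be its weight at position $m+m'$ if the path visits $(m,m')$, and let $W(m,m')=0$ otherwise.

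\begin{prop}\label{prop:shuffle}
For $0\le m\le N$ and $0\le m'\le N'$, we have
\[
\EE\, W(m,m')=w(m)\,w'(m').
\]
\end{prop}
\begin{proof}
For sequences $f$ and $g$, let $K(f,g)$ be the sum of $f(d)g(d')$ over $d+d'\le-1$. Let $T(f,g)$ be the part of this sum with $d\ge0$, and $T'(f,g)$ the part with $d'\ge0$. For the steps into $m$ and into $m'$, with profiles $f$ and $f'$, define
\[
\Gamma(m,m')=(1-\theta)K(f,f')-T(f,f'),\qquad \Gamma'(m,m')=\theta K(f,f')-T'(f,f').
\]
The terms of $K$ that belong to neither $T$ nor $T'$ are those with $d,d'\le-1$. Therefore
\begin{equation}\label{eq:corner}
\Gamma(m,m')+\Gamma'(m,m')=C_{\eps^m}(m-1)\,C'_{\eps'^{m'}}(m'-1).
\end{equation}
By \eqref{eq:R}, the value of $\Gamma$ does not change if the terms with $d+d'=-1$ are dropped from both $K$ and $T$.

Suppose that the step of the first schedule into $m$ occurs while the second is at position $m'$. Give it the value $C(m+m'-1)$, where $C$ is the cumulative sum for the union of the families, with the signs given by the label of the step. Let $J(m,m')$ be the expectation of this value, taken to be $0$ when the step occurs at another time. We claim that
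\begin{equation}\label{eq:flux}
J(m,m')=\Gamma(m,m'+1)-\Gamma(m,m').
\end{equation}

Let $f$ be the profile of the step into $m$, and put
\[
u=r'_{\eps'^{m'}}(m'+\cdot),\qquad v=r'_{\eps'^{m'+1}}(m'+\cdot).
\]
The steps into $m'$ and $m'+1$ have profiles $u$ and $v(1+\cdot)$. Denote the corresponding values of $\theta$ by $\theta_{\inn}$ and $\theta_{\out}$. Dropping the terms with $d+d'=-1$ in the second formula below, we obtain
\begin{align*}
\Gamma(m,m')&=(1-\theta_{\inn})K(f,u)-T(f,u),\\
\Gamma(m,m'+1)&=(1-\theta_{\out})K(f,v)-T(f,v).
\end{align*}
If there is no switch at $m'$, then $u=v$, and the difference is $(\theta_{\inn}-\theta_{\out})K(f,u)$. This is $J(m,m')$, because the step occurs at $m'$ with probability $\theta_{\inn}-\theta_{\out}$ and then has value $K(f,u)$.

Suppose next that there is a switch at $m'$, with profile $g$, and let $\theta_{\sw}$ be the corresponding value of $\theta$. By \eqref{eq:switch}, we have $\sum_{d'\le j}(u-v)(d')=g(j)$ for all $j$. Hence
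\[
K(f,u)-K(f,v)=L(f,g)+R(f,g),\qquad T(f,u)-T(f,v)=R(f,g).
\]
By \eqref{eq:R}, the second difference is $1-\theta_{\sw}$ times the first. It follows that
\[
\Gamma(m,m'+1)-\Gamma(m,m')=(\theta_{\inn}-\theta_{\sw})K(f,u)+(\theta_{\sw}-\theta_{\out})K(f,v).
\]
The two coefficients are the probabilities that the step occurs at $m'$ before the switch, and after it. In these cases the step has value $K(f,u)$ and $K(f,v)$ respectively. This proves \eqref{eq:flux}.

Define $J'(m,m')$ in the same way for the step of the second schedule into $m'$. By symmetry, $J'(m,m')=\Gamma'(m+1,m')-\Gamma'(m,m')$. The weight at a visited point is the value of the step that leaves it minus the value of the step that enters it. So
\[
\EE\,W(m,m')=J(m+1,m')+J'(m,m'+1)-J(m,m')-J'(m,m').
\]
The right side is the mixed second difference of $\Gamma+\Gamma'$ at $(m,m')$. By \eqref{eq:corner}, it equals $w(m)w'(m')$.
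\end{proof}

\begin{cor}\label{cor:prod}
If two disjoint families have separated representations, then their union has a representation.
\end{cor}
\begin{proof}
Sample the two representations independently, and shuffle their schedules. Map the point $(m,m')$ of the lattice path to $(\gamma_m,\gamma'_{m'})$. This gives a maximal chain of $P\times P'$. Condition on the two samples and apply Proposition~\ref{prop:shuffle}. Then \eqref{eq:rep} for the two families gives \eqref{eq:rep} for the union.
\end{proof}

\subsection{How to remove double switches}

To repeat the construction, we need the new schedule to be separated. This can fail only at a point $(m,m')$ such that the first schedule switches at $m$ and the second switches at $m'$. We call such a point a \emph{crossing}.

At a crossing, each schedule has three relevant events: the step into the position, the switch, and the step out. We denote them by $\inn$, $\sw$ and $\out$. The path visits the crossing with probability $\theta(\out,\inn)-\theta(\inn,\out)$. The first switch occurs during a visit with probability $\theta(\sw,\inn)-\theta(\sw,\out)$, and the second with probability $\theta(\out,\sw)-\theta(\inn,\sw)$. Thus the inequality
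\begin{equation}\label{eq:star}
\theta(\sw,\inn)-\theta(\sw,\out)+\theta(\out,\sw)-\theta(\inn,\sw)\le\theta(\out,\inn)-\theta(\inn,\out)
\end{equation}
says that a visit contains at most one switch on average.

\begin{lem}\label{lem:splice}
If \eqref{eq:star} holds at every crossing, then there is a random lattice path, with a separated schedule, for which the conclusion of Proposition~\ref{prop:shuffle} still holds.
\end{lem}
\begin{proof}
A \emph{passage} through a point is a pair consisting of a labelled entering step and a labelled leaving step. The shuffle gives a measure on the passages through each point. The weight of a passage is a function of the leaving step minus a function of the entering step. So the expected weight at a point depends only on the two marginals of this measure.

Consider a crossing, and record only the two signs that switch there. An entering step has at least one sign $+$, and a leaving step has at least one sign $-$. Hence a passage without a switch has the form $\eta\to\eta$, where $\eta$ is $(+,-)$ or $(-,+)$. A passage with two switches has the form $(+,+)\to(-,-)$.

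By \eqref{eq:star}, the passages with two switches have no more mass than those with none. Pair the former with an equal mass of the latter, and exchange the leaving steps within each pair. The new passages have the forms
\[
(+,+)\to\eta,\qquad \eta\to(-,-).
\]
Each contains exactly one switch, and the marginals are unchanged. We do this at every crossing.

Now generate a labelled path as a Markov chain. At each point, draw the leaving step from the new measure on passages, conditioned on the entering step. By induction on the position, every labelled step is used with the same probability as before. So the expected weights are unchanged, and the schedule is separated.
\end{proof}

\subsection{The counting inequality}

We verify \eqref{eq:star} in two situations. In both, the second family is a single dented chain. Since $\theta$ does not change when a profile is multiplied by a constant, we may ignore the factor $1-t$ in the profile of a switch. For a chain with parameters $k$ and $t$, put
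\[
\phi_{\inn}=h_k+t\delta_k,\qquad \phi_{\sw}=h_k,\qquad \phi_{\out}=h_k+t\delta_{-1}.
\]
If this chain switches at position $m$, and $s$ is as in \eqref{eq:AB}, then the three profiles are $(\phi_\mu\star s)(m+\cdot)$ for $\mu\in\{\inn,\sw,\out\}$.

\begin{lem}\label{lem:pair}
Inequality \eqref{eq:star} holds if each family is a single dented chain.
\end{lem}
\begin{proof}
Let the light points be at $a$ and $a'$, and put $b=k-a$ and $b'=k'-a'$. For the pair of events $(\mu,\nu)$, we have
\begin{align*}
L&=\min(a,b')+\begin{cases} t&\text{if } a<b',\ \mu=\out,\\ t'&\text{if } a>b',\ \nu=\inn,\\ tt'&\text{if } a=b',\ (\mu,\nu)=(\out,\inn),\\ 0&\text{otherwise,}\end{cases}\\
R&=\min(b,a')+\begin{cases} t&\text{if } b<a',\ \mu=\inn,\\ t'&\text{if } b>a',\ \nu=\out,\\ tt'&\text{if } b=a',\ (\mu,\nu)=(\inn,\out),\\ 0&\text{otherwise.}\end{cases}
\end{align*}
The right side of \eqref{eq:star} minus its left side is $D_1+D_2$, where
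\begin{align*}
D_1&=\theta(\out,\inn)-\theta(\out,\sw)-\theta(\sw,\inn)+\theta(\sw,\sw),\\
D_2&=\theta(\inn,\sw)+\theta(\sw,\out)-\theta(\inn,\out)-\theta(\sw,\sw).
\end{align*}
The four terms of $D_1$ have the same $R$. If $a\ne b'$, then $L$ depends on only one of the two events, so $D_1=0$. If $a=b'$, then $L$ is increased only in the first term, so $D_1>0$. Likewise, the four terms of $D_2$ have the same $L$. If $b\ne a'$, then $D_2=0$. If $b=a'$, then $R$ is increased only in $\theta(\inn,\out)$, so $D_2>0$.
\end{proof}

The second situation rests on an inequality for an arbitrary log-concave sequence.

\begin{lem}\label{lem:key}
Let $s$ be log-concave, let $k=a+b$ with integers $a,b\ge1$, and let $0\le t\le1$. Put $c=s(0)$ and
\begin{gather*}
\ell=\sum_{j=1}^ks(j),\quad \ell_1=\sum_{j=1}^as(j),\quad \rho=\sum_{i=1}^ks(-i),\quad \rho_1=\sum_{i=1}^bs(-i),\\
M=\sum_{i=1}^k\sum_{j=1}^ks(j-i).
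\end{gather*}
If $M>0$, then
\begin{equation}\label{eq:key}
\ell_1\,\frac{\rho+tc}{M+t\ell}+\rho_1\,\frac{\ell+tc}{M+t\rho}\le c .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:lc}, we have $s(-i)s(j)\le c\,s(j-i)$ for $i,j\ge0$. Summing gives $\rho\ell\le cM$. If $c=0$, then $\rho\ell=0$ and the left side of \eqref{eq:key} vanishes. So assume $c>0$. Since $\rho\ell\le cM$, both fractions in \eqref{eq:key} are nondecreasing in $t$, and we may take $t=1$.

For $0\le i\le k$, let $W_i=\sum_{j=0}^ks(j-i)$. Then $W_0=\ell+c$ and $W_k=\rho+c$. Also
\[
U:=M+\rho=\sum_{i=1}^kW_i,\qquad V:=M+\ell=\sum_{i=0}^{k-1}W_i .
\]
Summing $s(-i)s(j)\le c\,s(j-i)$ over one of the indices gives
\begin{equation}\label{eq:W}
s(-i)\,W_0\le c\,W_i,\qquad s(j)\,W_k\le c\,W_{k-j}\qquad(0\le i,j\le k).
\end{equation}

Because $s(1)s(-1)\le c^2$, at least one of the inequalities $s(1)U\le cV$ and $s(-1)V\le cU$ holds. Reflecting $s$ and exchanging $a$ with $b$ interchanges them, and leaves \eqref{eq:key} unchanged. So we may assume the first. For $j\ge1$, we have $c\,s(j)\le s(1)s(j-1)$ by \eqref{eq:lc}, and therefore $s(j)/V\le s(j-1)/U$. With \eqref{eq:W}, this yields
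\[
\frac{\ell_1W_k}{V}\le\sum_{j=1}^a\frac{s(j-1)W_k}{U}\le\frac cU\sum_{i=b+1}^kW_i,
\qquad
\frac{\rho_1W_0}{U}\le\frac cU\sum_{i=1}^bW_i .
\]
The two right sides add up to $c$.
\end{proof}

\begin{lem}\label{lem:equal}
Inequality \eqref{eq:star} holds if the second family is a single dented chain, and the chain of the first family that switches at the crossing has the same bound.
\end{lem}
\begin{proof}
Let $k$ and $t$ be the common parameters, let $(m,a)$ be the crossing, and put $b=k-a$. The profiles of the first schedule are $(\phi_\mu\star s_0)(m+\cdot)$, with $s_0$ log-concave. Those of the second are $\phi_\nu(a+\cdot)$. Put $s(j)=s_0(m+a-k-j)$, which is log-concave. Substituting $y=a-1-d$ in the definitions of $L$ and $R$ gives
\[
\theta(\mu,\nu)=\frac{\sum_{x}\sum_{y\ge a}\phi_\mu(x)\phi_\nu(y)\,s(x+y-k+1)}{\sum_{x}\sum_{y}\phi_\mu(x)\phi_\nu(y)\,s(x+y-k+1)} .
\]
We use the notation of Lemma~\ref{lem:key} for this $s$. The denominator of $\theta(\sw,\sw)$ is $M$, so $M>0$. Let $\Lambda$ be its numerator, and put $D=M+t\ell+t\rho+t^2c$. Adding the terms in which $x$ or $y$ equals $-1$ or $k$, we find
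\begin{align*}
\theta(\sw,\inn)&=\frac{\Lambda+t\ell}{M+t\ell},&
\theta(\inn,\sw)&=\frac{\Lambda+t\ell-t\ell_1}{M+t\ell},\\
\theta(\out,\sw)&=\frac{\Lambda+t\rho_1}{M+t\rho},&
\theta(\sw,\out)&=\frac{\Lambda}{M+t\rho},\\
\theta(\out,\inn)&=\frac{\Lambda+t\ell+t\rho_1+t^2c}{D},&
\theta(\inn,\out)&=\frac{\Lambda+t\ell-t\ell_1}{D}.
\end{align*}
The two entries in each row have the same denominator because the two bounds are equal. So \eqref{eq:star} reads
\[
\frac{t\ell_1}{M+t\ell}+\frac{t\rho_1}{M+t\rho}\le\frac{t(\ell_1+\rho_1+tc)}{D}.
\]
Multiply by $D/t$, subtract $\ell_1+\rho_1$, and divide by $t$. The result is \eqref{eq:key}.
\end{proof}

\subsection{Assembling the representation}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Start with the empty family and add the chains one at a time, the dented ones first. Suppose that the current family has a separated representation. Sample it, and shuffle its schedule with that of the new chain.

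If the new chain is not dented, or is the first dented chain, there is no crossing. If it is the second dented chain, \eqref{eq:star} holds by Lemma~\ref{lem:pair}. If it is a later dented chain, then all dented chains have the same bound, by coherence. So \eqref{eq:star} holds at every crossing by Lemma~\ref{lem:equal}.

In each case, we may replace the shuffle in the proof of Corollary~\ref{cor:prod} by the random path of Lemma~\ref{lem:splice}. This gives a separated representation of the enlarged family.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:maj}

We first compare the weights of a separated schedule with a single sequence $r_\eps$. We then pass from random variables to chains.

\subsection{Sliding the switches to the ends}

\begin{lem}\label{lem:slide}
If $w$ is the weight vector of a separated schedule, then $w\prec r_\eps$ for some sign vector $\eps$.
\end{lem}
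\begin{proof}
We use induction on the number of switches. If there are none, then $w=r_{\eps^0}$. Otherwise, let the first switch be at $m$, with sequences $A$ and $B$ as in \eqref{eq:AB}. Let the last switch be at $\tilde m\ge m$, with sequences $\tilde A$ and $\tilde B$. Then
\[
\frac{\tilde B(\tilde m+1)}{\tilde B(\tilde m)}\le\frac{\tilde A(\tilde m)}{\tilde A(\tilde m-1)}\le\frac{A(m)}{A(m-1)}\le\frac{B(m)}{B(m-1)} .
\]
The outer inequalities follow from the second pair of relations in \eqref{eq:interlace} and Lemma~\ref{lem:lr}. The middle one holds because, by Lemma~\ref{lem:prof}, the ratio $f(0)/f(-1)$ of the profiles does not increase from one event to the next. Hence $B(m-1)\le B(m)$ or $\tilde B(\tilde m+1)\le\tilde B(\tilde m)$.

In the first case, $B$ is nondecreasing up to $m$, by log-concavity. For $0\le j\le m$, let $w_j$ be the weight vector obtained by moving the first switch to position $j$. It agrees with $w$ beyond $m$. By \eqref{eq:switch}, on $\{0,\dots,m\}$ it equals $B+A$ before $j$, equals $B$ at $j$, and equals $B+A(\cdot-1)$ after $j$. Passing from $w_j$ to $w_{j-1}$ changes only the entries at $j-1$ and $j$:
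\[
\big(B(j-1)+A(j-1),\,B(j)\big)\ \longrightarrow\ \big(B(j-1),\,B(j)+A(j-1)\big).
\]
Since $B(j)\ge B(j-1)$, we get $w_j\prec w_{j-1}$. Thus $w=w_m\prec w_0$. As $A(-1)=0$, the vector $w_0$ belongs to the separated schedule in which this sign is $-$ from the start.

In the second case, $\tilde B$ is nonincreasing from $\tilde m$ on, and we move the last switch to the right. Moving it from $j$ to $j+1$ has the effect
\[
\big(\tilde B(j),\,\tilde B(j+1)+\tilde A(j)\big)\ \longrightarrow\ \big(\tilde B(j)+\tilde A(j),\,\tilde B(j+1)\big),
\]
so the new vector again majorizes the old one. As $\tilde A(N)=0$, we end with the weights of the separated schedule in which this sign stays $+$.

In both cases $w$ is majorized by the weights of a separated schedule with one switch fewer.
\end{proof}

\subsection{From random variables to chains}\label{sec:reduce}

We claim that it suffices to prove \eqref{eq:main}, and also Theorem~\ref{thm:Q}, when each $X_i$ has $k_i$ atoms of mass $\alpha_i$ and, if $t_i>0$, one atom of mass $\alpha_it_i$. This reduction is standard \cite{MMX17,JK21}, and we recall the reason.

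A law with infinite support can be approximated in total variation by merging a tail of mass less than $\alpha_i$ into one atom. Sums of the largest atoms of $S$ are continuous under this approximation, and the vectors $(\lambda_\eps)$ range over a compact set. So we may assume that the supports are finite. The laws on a finite set with atoms at most $\alpha_i$ form a polytope. A vertex of it has at most one coordinate strictly between $0$ and $\alpha_i$, so it has the stated form. The law of $S$ is linear in the law of each $X_i$. The claim now follows from \eqref{eq:mix} and the convexity of $Q$.

The supports generate a group isomorphic to some $\Z^d$, which we order lexicographically. List the atoms of $X_i$ as $a_{i,0}<a_{i,1}<\cdots$. Then $p_i(j)=\PP(X_i=a_{i,j})/\alpha_i$ defines a chain with bound $\alpha_i$. On the product $P$ of these chains, the map
\[
\sigma(x)=a_{1,x_1}+\cdots+a_{n,x_n}
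\]
is strictly increasing. With $\kappa=\prod_i\alpha_i$, we have
\begin{equation}\label{eq:law}
\PP(S=z)=\kappa\sum_{x\in P:\ \sigma(x)=z}p(x)\qquad(z\in G).
\end{equation}
Moreover, each sequence $\kappa r_\eps$ is a translate of the law of $\sum\pm Y_i$, for some choice of signs.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the summands as in Section~\ref{sec:reduce}. The bounds of the dented chains form a coherent list, so Theorem~\ref{thm:dec} gives a separated representation. By \eqref{eq:rep} and \eqref{eq:law},
\[
\PP(S=z)=\EE\Big[\kappa\sum_{m=0}^Nw(m)\,\mathbf 1\{\sigma(\gamma_m)=z\}\Big].
\]
The points $\sigma(\gamma_0),\dots,\sigma(\gamma_N)$ are distinct. So the function of $z$ inside the expectation is a rearrangement of $\kappa w$. By Lemma~\ref{lem:slide}, it is majorized by one of the laws $g_\eps$. The expectation is a finite convex combination, so \eqref{eq:mix} gives \eqref{eq:main}. The entropy inequality then follows from Lemma~\ref{lem:ent}.
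\end{proof}

\section{Proof of Theorem~\ref{thm:Q}}\label{sec:Q}

Here the last shuffle need not be separated, because only the upper bound \eqref{eq:cap} on the weights is used.

\begin{proof}[Proof of Corollary~\ref{cor:sperner}]
Divide the family in two, so that the dented chains of each part have a coherent list of bounds. By Theorem~\ref{thm:dec}, both parts have separated representations. By Corollary~\ref{cor:prod}, the whole family has a representation. Thus
\[
\sum_{x\in F}p(x)=\EE\sum_{m=0}^Nw(m)\,\mathbf 1\{\gamma_m\in F\}.
\]
A chain meets the antichain $F$ at most once. By \eqref{eq:cap}, the sum inside the expectation is therefore at most $\max_\eps\max_mr_\eps(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Take the summands as in Section~\ref{sec:reduce}. Since $\sigma$ is strictly increasing, the set $\{x:\sigma(x)=z\}$ is an antichain for every $z$, as in the argument of Erd\H{o}s \cite{Erd45}. By \eqref{eq:law} and Corollary~\ref{cor:sperner},
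\[
\PP(S=z)\le\max_\eps\max_m\kappa\, r_\eps(m)\le\max_{\eps\in\{+,-\}^n}Q(\eps_1Y_1+\cdots+\eps_nY_n). \qedhere
\]
\end{proof}

\section{Conclusion}

We have found the largest point probability, and the smallest R\'enyi entropy of every order, of a sum of any number of independent random variables with a common bound on their atoms. The same method proves Conjecture~\ref{conj} when the irregular bounds can be divided into two coherent lists.

The conjecture remains open for other lists of bounds, the first case being five distinct irregular bounds. Coherence enters our argument only through inequality \eqref{eq:star}, so a different way of removing double switches would settle the general case. A second question is which signs minimize the Shannon entropy in Theorem~\ref{thm:main}. One may also ask for a version of these results in prime cyclic groups, where the rearrangement inequalities of \cite{MWW21} are available but the ordering of Section~\ref{sec:reduce} is not.

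\begin{thebibliography}{99}

\bibitem{Efr65} B.~Efron. Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} 36 (1965), 272--279.

\bibitem{Erd45} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{Har74} L.~H. Harper. The morphology of partially ordered sets. \emph{J. Combin. Theory Ser. A} 17 (1974), 44--58.

\bibitem{HK73} W.~N. Hsieh and D.~J. Kleitman. Normalized matching in direct products of partial orders. \emph{Stud. Appl. Math.} 52 (1973), 285--289.

\bibitem{Jus22} T.~Ju\v{s}kevi\v{c}ius. The sharp form of the Kolmogorov--Rogozin inequality and a conjecture of Leader--Radcliffe. arXiv:2201.09861.

\bibitem{JK21} T.~Ju\v{s}kevi\v{c}ius and V.~Kurauskas. On Littlewood--Offord theory for arbitrary distributions. arXiv:1912.08770.

\bibitem{Kar68} S.~Karlin. \emph{Total Positivity, Vol.~I}. Stanford University Press, 1968.

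\bibitem{KG71} J.~Keilson and H.~Gerber. Some results for discrete unimodality. \emph{J. Amer. Statist. Assoc.} 66 (1971), 386--389.

\bibitem{Kur26} V.~Kurauskas. An asymptotically optimal bound for the concentration function of a sum of independent integer random variables. arXiv:2603.11043.

\bibitem{LR94} I.~Leader and A.~J. Radcliffe. Littlewood--Offord inequalities for random variables. \emph{SIAM J. Discrete Math.} 7 (1994), 90--101.

\bibitem{Lev98} V.~F. Lev. On the number of solutions of a linear equation over finite sets. \emph{J. Combin. Theory Ser. A} 83 (1998), 251--267.

\bibitem{MMX17} M.~Madiman, J.~Melbourne and P.~Xu. Rogozin's convolution inequality for locally compact groups. arXiv:1705.00642.

\bibitem{MWW21} M.~Madiman, L.~Wang and J.~O. Woo. Entropy inequalities for sums in prime cyclic groups. \emph{SIAM J. Discrete Math.} 35 (2021), 1628--1649.

\bibitem{MWW19} M.~Madiman, L.~Wang and J.~O. Woo. Majorization and R\'enyi entropy inequalities via Sperner theory. arXiv:1712.00913.

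\bibitem{MOA11} A.~W. Marshall, I.~Olkin and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}. Second edition, Springer, 2011.

\bibitem{Rog87} B.~A. Rogozin. Inequalities for concentration functions of convolutions of arithmetic distributions and distributions with bounded densities. \emph{Theory Probab. Appl.} 32 (1987).

\bibitem{Sin22} M.~Singhal. Erd\H{o}s--Littlewood--Offord problem with arbitrary probabilities. \emph{Discrete Math.} 345 (2022).

\bibitem{Ush86} N.~G. Ushakov. Upper estimates of maximum probability for sums of independent random vectors. \emph{Theory Probab. Appl.} 30 (1986), 38--49.

\end{thebibliography}

\end{document}
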